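# Estimation Under the Hockey-Stick Divergence: Nonasymptotic Bounds and Exact Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the minimax risk of estimating a distribution on $k$ symbols from $n$ samples when the loss is the hockey-stick divergence $E_\gamma$. The dependence of this risk on $\gamma$ was left open by Ueno and Wolfer, whose upper and lower bounds on its exponent can differ by an unbounded factor. We show that the exponent is the binary relative entropy $d(1/k\,\|\,\gamma/k)$ for every $1<\gamma<k$. Our achievability and converse bounds are nonasymptotic. When $\gamma/k$ is bounded away from one, they determine the risk up to a factor of order $(1+n\,d(1/k\,\|\,\gamma/k))^3$, uniformly in all three parameters. The exact exponent is also established for the estimation of a $k$-dimensional quantum state. It is the binary Rényi divergence of order $1/2$ between the same two numbers, which is strictly smaller.

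## I. Introduction

The minimax risk of estimating a discrete distribution is well understood for the standard losses. For $k$ symbols and a large number $n$ of samples, it is of order $\sqrt{k/n}$ in total variation distance, and of order $k/n$ in relative entropy and other smooth $f$-divergences [1]–[3]. These rates are governed by the typical fluctuations of the empirical distribution.

In some applications, an estimate $q$ need only cover the true distribution $p$ up to a factor $\gamma$. For example, rejection sampling with proposal $q$ and envelope $\gamma q$ reproduces the clipped measure $\min\{p,\gamma q\}$, up to normalization. The mass lost by clipping is the hockey-stick divergence

$$E_\gamma(p\|q)\triangleq\sum_{i=1}^k (p_i-\gamma q_i)_+ ,$$

which appears in channel coding [4], resolvability [5], and approximate sampling [6]. We study the minimax expected value $R^*(k,n,\gamma)$ of this loss. For $\gamma>1$ the loss ignores small relative errors, so the risk is governed by rare samples.

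*Prior work:* Ueno and Wolfer [7] introduced this problem and proved that, for $1<\gamma<k$,

$$\frac{k}{n+k}\Big(1-\frac\gamma k\Big)^{n+k}\le R^*(k,n,\gamma)\le \exp\Big(-\frac{n(\gamma-1)^2}{2\gamma k}\Big). \tag{1}$$

They also gave bounds in terms of the total variation risk, and left the exact dependence on $\gamma$ open. The ratio of the two exponents in (1) diverges as $\gamma\to1$ and as $\gamma\to k$. Their upper bound uses a mixture of the empirical and uniform distributions. We use the same family with a different weight.

Our arguments draw on two older ideas. One is the upper confidence bound defined by relative entropy [8]; see [9] for a large-deviation optimality property of such bounds. The other is Pratt's relation between the expected size of a confidence set and its probabilities of false coverage [10]. Quantum state estimation has been studied through large deviations [11], [12], and in fidelity, trace distance, and relative entropy [13], [14]. We know of no earlier determination of its exponent under the hockey-stick loss.

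*Contributions:* Let $d(\cdot\|\cdot)$ denote the binary relative entropy, and put

$$x\triangleq n\,d\Big(\frac1k\Big\|\frac\gamma k\Big),\qquad r\triangleq\min\Big\{1,\sqrt{k/n}\Big\}. \tag{2}$$

We show that

$$c\,\frac{r\,e^{-x}}{(1+x)^3}\le R^*(k,n,\gamma)\le 2r\,e^{-x}, \tag{3}$$

where $c>0$ depends only on an upper bound $b_0<1$ for $\gamma/k$. This identifies the exponent for all $1<\gamma<k$, and shows that neither exponent in (1) is ever tight. Since (3) is uniform, it also covers growing alphabets and the transition to total variation as $\gamma\to1$. It gives the leading term of the sample complexity, including the constant.

For quantum states on $\mathbb C^k$ and arbitrary collective measurements, we prove that the exponent is

$$-2\log\frac{\sqrt\gamma+\sqrt{(k-1)(k-\gamma)}}{k}. \tag{4}$$

The exponent does not improve if the state is known to be pure.

*Notation:* Logarithms are natural, and $(y)_+\triangleq\max\{y,0\}$. For $s,p\in[0,1]$ we use the following two quantities.

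- Binary relative entropy: $d(s\|p)\triangleq s\log\frac sp+(1-s)\log\frac{1-s}{1-p}$.
- Binary fidelity: $F(s,p)\triangleq\big(\sqrt{sp}+\sqrt{(1-s)(1-p)}\big)^2$.

For a scalar $p$, we write $P_p$ and $\mathbb E_p$ for the probability mass function of, and expectation over, $T\sim\mathrm{Binomial}(n,p)$.

## II. Definitions and Preliminaries

### A. Estimators and Minimax Risk

Throughout, $k\ge2$, $n\ge1$, and $1<\gamma<k$. For $\gamma\ge k$ the uniform distribution has zero loss, so nothing is lost by excluding that case.

Let $Z^n$ consist of $n$ independent samples from a distribution $p$ on $\{1,\dots,k\}$, and let $T_i$ be the number of occurrences of symbol $i$. An estimator maps $Z^n$ to a distribution $q$ on the same alphabet. The minimax risk is

$$R^*(k,n,\gamma)\triangleq\inf_{q}\sup_p\,\mathbb E\big[E_\gamma(p\|q(Z^n))\big].$$

It is nonincreasing in $n$ and in $\gamma$.

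The loss is convex in $q$. Averaging an estimator over its internal randomness and over all relabelings of the alphabet therefore cannot increase its maximal risk. Hence it suffices to consider deterministic estimators that are *equivariant*, meaning that relabeling the samples relabels the estimate in the same way.

### B. Binary Relative Entropy

With a pair $0<a<b<1$ we associate

$$\Delta\triangleq b-a,\quad \beta\triangleq\log\frac{b(1-a)}{a(1-b)},\quad \mu\triangleq\frac{\Delta}{b(1-b)},\quad \kappa\triangleq\frac\beta\mu,\quad Q\triangleq\mu\Delta. \tag{5}$$

The pair is arbitrary in Lemmas 1 and 3. Everywhere else, $a=1/k$ and $b=\gamma/k$.

**Lemma 1.** *For every $0<a<b<1$,*

$$\frac{\Delta^2}{2b}<d(a\|b)\le Q,\qquad \beta\le\frac{\Delta}{a(1-b)},\qquad \beta^2a(1-a)\le Q. \tag{6}$$

*In particular, $\kappa\le b/a$.*

*Proof:* The lower bound on $d(a\|b)$ follows from $d(a\|b)=\int_a^b\frac{p-a}{p(1-p)}\,dp$, and the upper bound from $\log y\le y-1$. The other two bounds follow from

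$$\beta\le e^\beta-1=\frac{\Delta}{a(1-b)},\qquad \beta\le2\sinh\frac\beta2=\frac{\Delta}{\sqrt{a(1-a)b(1-b)}}.\qquad\blacksquare$$

## III. Bounds on the Minimax Risk

### A. Achievability Bound

Consider the estimator

$$q_i\triangleq\frac\kappa\gamma\cdot\frac{T_i}{n}+\Big(1-\frac\kappa\gamma\Big)\frac1k. \tag{7}$$

This is a probability distribution, because $0<\kappa\le\gamma$ by Lemma 1. Equivalently, $\gamma q_i=b+\kappa(T_i/n-a)$.

**Theorem 2.** *For every $p$, the estimator (7) satisfies*

$$\mathbb E[E_\gamma(p\|q)]\le e^{-x}\min\Big\{1,\ \frac{k}{n\mu},\ 2r\Big\}. \tag{8}$$

*Proof:* Let $Y_i\triangleq p_i-\gamma q_i$ and $y\triangleq\mu(p_i-b)$. Then $n\mu Y_i=ny-\beta(T_i-na)$. The definitions in (5) give

$$1-p_i+p_ie^{-\beta}=\frac{1-b}{1-a}(1-y),\qquad e^{a\beta}\,\frac{1-b}{1-a}=e^{-d(a\|b)}.$$

Since $T_i$ is binomial, it follows that

$$\mathbb E\big[e^{n\mu Y_i}\big]=e^{-x}\big((1-y)e^{y}\big)^n\le e^{-x}. \tag{9}$$

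By Markov's inequality, $\mathbb P[Y_i>v]\le e^{-x-n\mu v}$. As $Y_i\le p_i$, integration over $0\le v\le p_i$ yields

$$\mathbb E[(Y_i)_+]\le e^{-x}\min\{p_i,\ 1/(n\mu)\}.$$

Summing over $i$ proves the first two bounds in (8).

These imply the third bound if $n\le k$, or if $n>k$ and $\mu\ge r/2$. Suppose now that $n>k$ and $\mu<r/2$. Since $1-1/\gamma\le\mu<1/2$, we have $\gamma<2$ and $\gamma-1\le2\mu$. Thus

$$x\le nQ=\frac{\mu(\gamma-1)}{r^2}<\frac12.$$

Jensen's inequality applied to (9) gives $\mathbb E[Y_i]\le0$. Therefore $Y_i\le Y_i-\mathbb E[Y_i]=\kappa(p_i-T_i/n)$, and

$$\mathbb E[E_\gamma(p\|q)]\le\frac\kappa2\sum_i\mathbb E\Big|p_i-\frac{T_i}n\Big|\le\frac\gamma2\sum_i\sqrt{\frac{p_i}n}\le r\le2re^{-x}.\qquad\blacksquare$$

*Remark 1:* The line $s\mapsto b+\kappa(s-a)$ is tangent at $s=a$ to the upper confidence curve $\{(s,p):p>s,\ d(s\|p)=d(a\|b)\}$. The resulting weight $\kappa/\gamma$ does not depend on $n$, and tends to $\log\gamma/(\gamma-1)$ as $k\to\infty$. The weight used in [7] is $2/(\gamma+1)$.

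### B. Converse Bound

Fix $b_0\in[3/4,1)$ and define

$$A\triangleq\frac2{1-b_0},\qquad M\triangleq6A,\qquad H\triangleq3M^2+9. \tag{10}$$

We have not optimized these constants.

We first treat a single symbol. The next lemma says that an upper estimate whose mean under the parameter $a$ is not much above $b$ must sometimes fall short under larger parameters.

**Lemma 3.** *Let $0<a<b\le b_0$, and suppose that $X\triangleq nQ\ge MH$. Let $u:\{0,\dots,n\}\to[a,\infty)$ satisfy*

$$\mathbb E_a[u(T)]\le b+8\Delta/X. \tag{11}$$

*Then*

$$\int_a^{b+\Delta/A}\mathbb E_p\big[(p-u(T))_+\big]\,dp\ \ge\ \frac{e^{-2H}}2\Big(\frac\Delta X\Big)^2e^{-n\,d(a\|b)}. \tag{12}$$

*Proof:* See Appendix I. $\blacksquare$

Under the uniform distribution, an equivariant estimator has $\mathbb E[\gamma q_i]=b$. This is the origin of condition (11). Perturbing only one symbol, however, would lose a factor that grows with $k$. To obtain a uniform bound, we perturb about $k/(\gamma X)$ symbols at once. This number is small enough to change the exponent $x$ by only an additive constant.

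**Theorem 4.** *There is a constant $c_1>0$, depending only on $b_0$, such that for all $k\ge2$, $n\ge1$, and $1<\gamma\le b_0k$,*

$$R^*(k,n,\gamma)\ge c_1\Big(1-\frac1\gamma\Big)\frac{e^{-x}}{(1+x)^3}. \tag{13}$$

*Proof:* See Appendix II. $\blacksquare$

## IV. Error Exponent and Sample Complexity

### A. Characterization of the Risk

**Theorem 5.** *There is a constant $c>0$, depending only on $b_0$, such that (3) holds for all $k\ge2$, $n\ge1$, and $1<\gamma\le b_0k$. In particular, for every fixed $k$ and $1<\gamma<k$,*

$$-\log R^*(k,n,\gamma)=n\,d\Big(\frac1k\Big\|\frac\gamma k\Big)+O(\log n). \tag{14}$$

*Proof:* The upper bound in (3) is part of Theorem 2. If $\gamma\ge1+r/2$, then $1-1/\gamma\ge r/3$, and Theorem 4 gives the lower bound.

Otherwise, let $\gamma'\triangleq1+r/2>\gamma$. Then $\gamma'/k\le3/4\le b_0$, and Lemma 1 gives

$$n\,d\Big(\frac1k\Big\|\frac{\gamma'}k\Big)\le\frac nk\cdot\frac{(r/2)^2}{\gamma'(1-\gamma'/k)}\le1.$$

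Hence $R^*(k,n,\gamma)\ge R^*(k,n,\gamma')\ge c_1r/(24e)$ by Theorem 4. This proves (3). To obtain (14), take $b_0=\max\{3/4,\gamma/k\}$. $\blacksquare$

Let $n^*(k,\gamma,\delta)$ be the least $n\ge1$ such that $R^*(k,n,\gamma)\le\delta$.

**Corollary 6.** *Let $1<\gamma\le b_0k$, and suppose that $L\triangleq\log\big((1-1/\gamma)/\delta\big)\ge1$. Then*

$$L-3\log(1+L)-C\ \le\ n^*(k,\gamma,\delta)\;d\Big(\frac1k\Big\|\frac\gamma k\Big)\ \le\ L+C,$$

*where $C$ depends only on $b_0$.*

*Proof:* By Lemma 1, $k/(n\mu)\le(\gamma-1)/x$. For $x\ge1$, Theorem 2 therefore gives

$$R^*\le\min\{1,\gamma-1\}\,e^{-x}\le2(1-1/\gamma)\,e^{-x}.$$

So $x\ge L+\log2$ suffices. Rounding $n$ up increases $x$ by at most $Q\le A$.

Conversely, if $R^*\le\delta$, then Theorem 4 gives $x+3\log(1+x)\ge L+\log c_1$. Hence either $x>L$, or $x\ge L-3\log(1+L)+\log c_1$. $\blacksquare$

### B. Numerical Results and Discussion

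Table I compares the exact exponent with the bounds obtained from (1). The exact value always lies strictly between those bounds. This follows from (6), since $\Delta^2/(2b)=(\gamma-1)^2/(2\gamma k)$, and from $d(a\|b)<-\log(1-b)$.

**Table I.** Exponents for $k=100$, in nats per sample.

| $\gamma$ | Achievability in [7] | Exact, (14) | Converse in [7] | Quantum, (4) |
|---|---|---|---|---|
| $1.1$ | $4.55\times10^{-5}$ | $4.74\times10^{-5}$ | $1.11\times10^{-2}$ | $2.41\times10^{-5}$ |
| $2$ | $2.50\times10^{-3}$ | $3.12\times10^{-3}$ | $2.02\times10^{-2}$ | $1.74\times10^{-3}$ |
| $10$ | $4.05\times10^{-2}$ | $7.13\times10^{-2}$ | $1.05\times10^{-1}$ | $4.95\times10^{-2}$ |

Theorem 5 has two further consequences.

- For $\gamma\le b_0k$, the risk is of the same order $r$ as the total variation risk exactly when $x$ stays bounded. By (6), the transition to exponential decay occurs when $n$ is of order $k\gamma/(\gamma-1)^2$.
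- If $\gamma$ is fixed while $k\to\infty$ and $n/k\to\infty$, then
$$-\log R^*(k,n,\gamma)=(1+o(1))\,\frac nk\,(\gamma-1-\log\gamma),$$
however slowly $n/k$ grows.

## V. Quantum States

We now replace $p$ by a density operator $\rho$ on $\mathbb C^k$. An estimator is a positive operator-valued measure (POVM) on $(\mathbb C^k)^{\otimes n}$ whose outcome is a density operator $\sigma$. The loss is the quantum hockey-stick divergence [15]

$$E_\gamma(\rho\|\sigma)\triangleq\operatorname{Tr}(\rho-\gamma\sigma)_+=\max_{0\le\Pi\le I}\operatorname{Tr}\Pi(\rho-\gamma\sigma),$$

which lies in $[0,1]$. Let $R^*_{\mathrm Q}(k,n,\gamma)$ be the minimax risk when the POVM is applied to $\rho^{\otimes n}$.

### A. Achievability Bound

We use Hayashi's covariant measurement for pure states [11], transferred to mixed states through a purification. The transfer is due to Pelecanos, Spilecki, Tang, and Wright [16], building on [17]; a similar fidelity bound appears in [13]. The next lemma is therefore not new, and we include a proof of the form that we need.

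**Lemma 7.** *There is a POVM on $(\mathbb C^k)^{\otimes n}$, whose outcome $\tau$ is a density operator, with the following property. For every $\rho$ and every $f\in(0,1)$, with probability at least $1-\binom{n+k^2-1}{n}f^n$,*

$$F\big(\langle v|\tau|v\rangle,\langle v|\rho|v\rangle\big)\ge f\quad\text{for all unit vectors }v. \tag{15}$$

*Proof:* See Appendix III. $\blacksquare$

**Theorem 8.** *We have*

$$R^*_{\mathrm Q}(k,n,\gamma)\le\binom{n+k^2-1}{n}F(a,b)^n. \tag{16}$$

*Proof:* The function $\sqrt{F(s,p)}$ is jointly concave on $[0,1]^2$. Its partial derivatives at $(a,b)$ are $g/\sqrt{a(1-a)}$ and $-g/\sqrt{b(1-b)}$, where

$$g\triangleq\tfrac12\big(\sqrt{b(1-a)}-\sqrt{a(1-b)}\big)>0.$$

Comparison with the tangent plane shows that

$$F(s,p)\ge F(a,b)\ \Longrightarrow\ p\le b+\kappa_{\mathrm Q}(s-a),\qquad \kappa_{\mathrm Q}\triangleq\sqrt{\frac{b(1-b)}{a(1-a)}}. \tag{17}$$

Apply the POVM of Lemma 7 and output

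$$\sigma\triangleq\frac{\kappa_{\mathrm Q}}\gamma\,\tau+\Big(1-\frac{\kappa_{\mathrm Q}}\gamma\Big)\frac Ik.$$

This is a state, since $\kappa_{\mathrm Q}\le\sqrt\gamma\le\gamma$. If (15) holds with $f=F(a,b)$, then (17) gives $\langle v|\rho|v\rangle\le\gamma\langle v|\sigma|v\rangle$ for all $v$, and the loss is zero. Otherwise, the loss is at most one. $\blacksquare$

### B. Converse Bound

**Theorem 9.** *For every estimator, the risk averaged over a Haar-distributed pure state is at least*

$$J\triangleq\int_b^1F(a,p)^{\,n+k-1}\,dp. \tag{18}$$

*Proof:* Fix a possible outcome $\sigma$. Let $e_1,\dots,e_k$ be an orthonormal eigenbasis of $\gamma\sigma$, with eigenvalues $g_1\ge\dots\ge g_k$. These sum to $\gamma$, so

$$ag_1+(1-a)g_k\le b. \tag{19}$$

For a unit vector $\psi$, put $c_i\triangleq|\langle e_i|\psi\rangle|^2$ and $\mathcal L(\psi)\triangleq E_\gamma(|\psi\rangle\langle\psi|\,\|\,\sigma)$. We first show that, for $b<p<1$,

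$$c_k>1-F(a,p)\ \Longrightarrow\ \mathcal L(\psi)>p-b. \tag{20}$$

Write $a=\sin^2\alpha$, $p=\sin^2\nu$, and $c_k=\sin^2\zeta$, with all angles in $[0,\pi/2]$. Since $F(a,p)=\cos^2(\nu-\alpha)$, the hypothesis of (20) reads $\zeta>\nu-\alpha$. Decompose $\psi=\xi\cos\zeta+e\sin\zeta$, where $e$ is a unit multiple of $e_k$ and $\xi$ is a unit vector orthogonal to it. Let

$$\chi\triangleq\max\{\zeta,\pi/2-\alpha\},\qquad v\triangleq\xi\cos\chi+e\sin\chi.$$

As $\cos^2\chi\le a$, (19) gives

$$\langle v|\gamma\sigma|v\rangle\le g_1\cos^2\chi+g_k\sin^2\chi\le b.$$

Moreover, $0\le\chi-\zeta<\pi/2-\nu$, so $|\langle v|\psi\rangle|^2=\cos^2(\chi-\zeta)>p$. The test $\Pi=|v\rangle\langle v|$ now proves (20).

Next, consider the operator

$$O_\sigma\triangleq\int\mathcal L(\psi)\,|\psi\rangle\langle\psi|^{\otimes n}\,d\psi,$$

where $d\psi$ is the uniform probability measure on unit vectors. It is supported on the symmetric subspace, which has dimension $m=\binom{n+k-1}n$. That subspace has an orthonormal basis $\{|t\rangle\}$ indexed by the occupation numbers $t=(t_1,\dots,t_k)$ of $e_1,\dots,e_k$. The operator $O_\sigma$ commutes with $U^{\otimes n}$ for every unitary $U$ diagonal in $\{e_i\}$. Different vectors $|t\rangle$ carry different characters of this group, so $O_\sigma$ is diagonal in $\{|t\rangle\}$.

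Under $d\psi$, the vector $(c_1,\dots,c_k)$ is uniform on the simplex. Also,

$$|\langle t|\psi^{\otimes n}\rangle|^2=\frac{n!}{t_1!\cdots t_k!}\prod_ic_i^{t_i}.$$

Hence $m|\langle t|\psi^{\otimes n}\rangle|^2d\psi$ is a probability measure under which $(c_i)$ is Dirichlet with parameters $(t_i+1)$. As in [7], we use that $c_k$ is then distributed as the $(t_k+1)$th smallest of $n+k-1$ independent uniform variables on $[0,1]$. It therefore exceeds $1-F(a,p)$ with probability at least $F(a,p)^{n+k-1}$.

Integrating this tail bound over $p$ and using (20), we obtain $m\langle t|O_\sigma|t\rangle\ge J$. Thus $O_\sigma\ge(J/m)\,\Pi_{\mathrm{sym}}$ for every $\sigma$, where $\Pi_{\mathrm{sym}}$ projects onto the symmetric subspace. The average risk of a POVM $\mathsf M$ is therefore

$$\int\operatorname{Tr}\big[O_\sigma\,\mathsf M(d\sigma)\big]\ge\frac Jm\operatorname{Tr}\Pi_{\mathrm{sym}}=J.\qquad\blacksquare$$

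### C. Error Exponent

**Theorem 10.** *For every fixed $k$ and $1<\gamma<k$,*

$$-\log R^*_{\mathrm Q}(k,n,\gamma)=-n\log F\Big(\frac1k,\frac\gamma k\Big)+O(\log n). \tag{21}$$

*The same expansion holds if $\rho$ is restricted to pure states.*

*Proof:* The prefactor in (16) is polynomial in $n$. For large $n$, restrict the integral (18) to $[b,b+1/n]$. Since $\log F(a,\cdot)$ is Lipschitz near $b$, this gives $J\ge c'F(a,b)^n/n$ for some $c'>0$ independent of $n$. Theorem 9 uses only pure states, so both claims follow. $\blacksquare$

*Remark 2:* The exponent in (21), which equals (4), is the binary Rényi divergence of order $1/2$ between $1/k$ and $\gamma/k$. It is strictly smaller than the classical exponent, and the ratio of the two tends to $1/2$ as $\gamma\to1$. For fixed $\gamma$ and large $k$, the quantum and classical exponents are asymptotic to $(\sqrt\gamma-1)^2/k$ and $(\gamma-1-\log\gamma)/k$, respectively.

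## VI. Conclusion

We have determined the exponent of the minimax hockey-stick risk for discrete distributions and for quantum states. In both cases it is attained by mixing a standard estimate with the uniform distribution or the maximally mixed state. The classical bounds are uniform in the alphabet size, the sample size, and $\gamma\le b_0k$, and they give the leading term of the sample complexity. Two refinements remain open: the exact polynomial factor in (3), and quantum bounds that match uniformly in the dimension.

## Appendix I. Proof of Lemma 3

For each observation $t$, we construct an interval $[a,\theta(t)]$ of parameters under which $t$ is not too unlikely compared with $a$. We arrange that $\theta(T)$ has a larger mean than $u(T)$ under $P_a$. A change of measure then gives (12).

Let

$$z=z(t)\triangleq\frac{\beta(t-na)}X,\qquad \eta\triangleq\frac HX\le\frac1M.$$

By Lemma 1, $\mathbb E_a[z]=0$ and $\mathbb E_a[z^2]=n\beta^2a(1-a)/X^2\le1/X$. Put $w\triangleq\eta+z-Mz^2$, and define

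$$\theta(t)\triangleq\begin{cases}b+\Delta w,&|z|\le1/M,\\ a,&|z|>1/M.\end{cases}$$

In the first case,

$$|w|\le\eta+2|z|\le3/M=1/(2A). \tag{22}$$

Hence $\theta(t)$ always lies in $[a,b+\Delta/A]$. Every $p$ in this interval satisfies $1-p\ge1/A$.

### A. The Mean of $\theta(T)$

For every $t$,

$$\theta(t)\ge b+\Delta(\eta+z-3M^2z^2).$$

If $|z|\le1/M$, this holds because $M\le3M^2$. If $|z|>1/M$, it holds because $\theta(t)=b-\Delta$ and each of $1$, $\eta$, and $z$ is at most $M^2z^2$. Taking expectations and using (10) and (11), we obtain

$$\mathbb E_a[\theta(T)]\ge b+\frac{9\Delta}X\ge\mathbb E_a[u(T)]+\frac\Delta X. \tag{23}$$

### B. The Likelihood Ratio

Let $B(p)\triangleq\log\frac pa+\log\frac{1-a}{1-p}$, so that $B(b)=\beta$. Then

$$\ell(p,t)\triangleq\log\frac{P_a(t)}{P_p(t)}=n\,d(a\|p)-(t-na)B(p).$$

We claim that

$$\ell(p,t)\le n\,d(a\|b)+2H\qquad\text{for all }p\in[a,\theta(t)]. \tag{24}$$

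The function $\ell(\cdot,t)$ is convex and vanishes at $a$. It is therefore enough to treat $p=\theta=\theta(t)$ with $|z|\le1/M$.

Let $h(y)\triangleq y-1-\log y$, which satisfies $h(y)\le(y-1)^2/y$. Using $\theta\ge a$ and $1-\theta\ge1/A$, we find

$$\begin{aligned}
d(a\|\theta)-d(a\|b)-\mu(\theta-b)&=a\,h\Big(\frac\theta b\Big)+(1-a)\,h\Big(\frac{1-\theta}{1-b}\Big)\\
&\le(\theta-b)^2\Big(\frac1b+\frac A{1-b}\Big)\le AQw^2.
\end{aligned} \tag{25}$$

We also have

$$|B(\theta)-\beta|\le A|w|\beta. \tag{26}$$

To see this, consider the two terms of $B$ separately. The first is concave and increasing, and vanishes at $a$. Its increment between $b$ and $\theta$ is thus at most $|w|\log(b/a)$ in absolute value. The second vanishes at $a$ and has derivative in $[1,A]$ on $[a,b+\Delta/A]$. Its increment is thus at most $A|w|\Delta\le A|w|\log\frac{1-a}{1-b}$ in absolute value.

Since $n\mu(\theta-b)=Xw$ and $(t-na)\beta=Xz$, the bounds (25) and (26) give

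$$\ell(\theta,t)\le n\,d(a\|b)+X\big(w-z+Aw^2+A|z||w|\big).$$

Here $w-z=\eta-Mz^2$. By (22), and because $\eta$ and $|z|$ are at most $1/M=1/(6A)$,

$$Aw^2+A|z||w|\le A\big(\eta^2+5\eta|z|+6z^2\big)\le\eta+Mz^2.$$

Consequently, $\ell(\theta,t)\le n\,d(a\|b)+2X\eta$, which is (24).

### C. Change of Measure

By (24), the left-hand side of (12) is at least

$$e^{-n\,d(a\|b)-2H}\sum_tP_a(t)\int_a^{\theta(t)}(p-u(t))_+\,dp.$$

Since $u(t)\ge a$, the inner integral equals $\frac12(\theta(t)-u(t))_+^2$. By Jensen's inequality and (23), its mean under $P_a$ is at least $\frac12(\Delta/X)^2$. This proves (12). $\blacksquare$

## Appendix II. Proof of Theorem 4

Let $\epsilon\triangleq\gamma-1=k\Delta$ and $X\triangleq nQ$. Assume first that $X\ge MH$, which implies $X\ge8A$. Fix a deterministic equivariant estimator $q$ with maximal risk $R$. We shall prove that

$$R\ge c_0\,\frac\epsilon\gamma\,\frac{e^{-x}}{X^3},\qquad c_0\triangleq\frac{e^{-2H-16A}}{64A}. \tag{27}$$

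This is immediate if $R>\epsilon/X$, so assume that $R\le\epsilon/X$.

### A. The Prior

Let $j\triangleq1+\lfloor k/(\gamma X)\rfloor$, which is at most $k$. Let $\omega_1,\dots,\omega_j$ be independent and uniform on $[1,1+4A\epsilon]$, and let $\omega_i\triangleq1$ for $i>j$. Set $p_i\triangleq\omega_i/\sum_l\omega_l$. By equivariance, the first $j$ symbols contribute equally to the average risk under this prior. Hence

$$R\ge j\,\mathbb E\big[(p_j-\gamma q_j)_+\big]. \tag{28}$$

Condition on $\omega_1,\dots,\omega_{j-1}$, and define

$$\Omega\triangleq k+\sum_{i<j}(\omega_i-1),\quad a'\triangleq\frac1\Omega,\quad\Delta'\triangleq b-a',\quad X'\triangleq\frac{n\Delta'^2}{b(1-b)}.$$

Thus $a'$ is the value of $p_j$ when $\omega_j=1$. We will apply Lemma 3 to the pair $(a',b)$.

The choice of $j$ gives

$$0\le\Omega-k\le\frac{4A\epsilon k}{\gamma X}\le\frac k2,\qquad 0\le a-a'\le\frac{4A\Delta}{\gamma X}\le\frac\Delta2. \tag{29}$$

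It follows that

$$a'\ge\frac a2,\qquad\Delta\le\Delta'\le2\Delta,\qquad X'\ge X,\qquad\frac{\Delta'}{X'}\ge\frac{\Delta}{2X}. \tag{30}$$

By convexity of $d(\cdot\|b)$, Lemma 1 for the pair $(a',b)$, and the identity $\gamma a=b$,

$$\begin{aligned}
n\,d(a'\|b)-x&\le n(a-a')\log\frac{b(1-a')}{a'(1-b)}\\
&\le n\cdot\frac{4A\Delta}{\gamma X}\cdot\frac{4\Delta}{a(1-b)}=16A.
\end{aligned} \tag{31}$$

### B. Reduction to One Symbol

Changing $\omega_j$ does not change the relative probabilities of the other symbols. The conditional law of $Z^n$ given $T_j$ therefore does not depend on $\omega_j$. Neither does the function

$$u(t)\triangleq\mathbb E\big[\max\{\gamma q_j,a'\}\,\big|\,T_j=t\big]\ge a'.$$

For every value of $\omega_j$, Jensen's inequality gives

$$\mathbb E\big[(p_j-\gamma q_j)_+\,\big|\,\omega_1,\dots,\omega_j\big]\ge\mathbb E_{p_j}\big[(p_j-u(T))_+\big]. \tag{32}$$

To verify (11), set $\omega_j=1$. The symbols $j,\dots,k$ then all have probability $a'$, and there are at least $k(1-1/X)$ of them. Every estimate satisfies

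$$\sum_i(\gamma q_i-p_i)_+=\epsilon+E_\gamma(p\|q).$$

Taking expectations and using equivariance, we obtain

$$\mathbb E_{a'}[u(T)]-a'\le\frac{\epsilon+R}{k(1-1/X)}\le\Delta\,\frac{1+1/X}{1-1/X}\le\Delta+\frac{4\Delta}X.$$

Since $a'+\Delta\le b$, (30) now gives $\mathbb E_{a'}[u(T)]\le b+8\Delta'/X'$. Thus Lemma 3 applies to $(a',b)$.

We next bound the conditional density of $p_j$. It is related to $\omega_j$ by

$$\omega_j-1=\frac{\Omega(p_j-a')}{1-p_j},\qquad\frac{d\omega_j}{dp_j}=\frac{\Omega-1}{(1-p_j)^2}\ge\frac k2.$$

At $p_j=b+\Delta'/A$ we have $1-p_j\ge1/A$. By (29), (30), and $A\ge8$, the first expression is then at most

$$\frac{3k}2\cdot\frac98\cdot2\Delta\cdot A\le4A\epsilon.$$

Hence the range of $p_j$ contains $[a',b+\Delta'/A]$. On that interval, its conditional density is at least $(k/2)/(4A\epsilon)=1/(8A\Delta)$.

Averaging (32) over $\omega_j$, and using Lemma 3, (30), and (31), we obtain

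$$\begin{aligned}
\mathbb E\big[(p_j-\gamma q_j)_+\,\big|\,\omega_1,\dots,\omega_{j-1}\big]&\ge\frac1{8A\Delta}\cdot\frac{e^{-2H}}2\Big(\frac\Delta{2X}\Big)^2e^{-x-16A}\\
&=c_0\,\frac{\Delta\,e^{-x}}{X^2}.
\end{aligned}$$

Substituting this into (28) and using $j\ge k/(\gamma X)$ proves (27).

### C. Completion of the Proof

Lemma 1 gives $x\le X\le Ax$. So (27) implies (13) when $X\ge MH$.

If $X<MH$, let $n'\triangleq\lceil MH/Q\rceil\ge n$. Since $Q\le b/(1-b)\le A$, we have

$$MH\le n'Q\le MH+A,\qquad n'\,d(a\|b)\le MH+A.$$

Monotonicity in the sample size and (27), applied with $n'$ samples, yield

$$R^*(k,n,\gamma)\ge R^*(k,n',\gamma)\ge c_0\,\frac\epsilon\gamma\,\frac{e^{-(MH+A)}}{(MH+A)^3}.$$

This implies (13) for a suitable $c_1$ depending only on $b_0$. $\blacksquare$

## Appendix III. Proof of Lemma 7

Let $\psi\in\mathbb C^k\otimes\mathbb C^k$ be a purification of $\rho$, and let $m\triangleq\binom{n+k^2-1}n$. For a unit vector $\varphi\in\mathbb C^k\otimes\mathbb C^k$, let $\tau_\varphi$ be its reduced state on the first factor. For a Borel set $\mathcal S$ of states, put

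$$\mathsf N(\mathcal S)\triangleq m\int_{\{\varphi:\,\tau_\varphi\in\mathcal S\}}|\varphi\rangle\langle\varphi|^{\otimes n}\,d\varphi.$$

This is a POVM on the symmetric subspace of $(\mathbb C^k\otimes\mathbb C^k)^{\otimes n}$. On input $\psi^{\otimes n}$, its outcome has the law of $\tau_\varphi$, where $\varphi$ has density $m|\langle\varphi|\psi\rangle|^{2n}$. The event $|\langle\varphi|\psi\rangle|^2<f$ thus has probability at most $mf^n$.

For a unit vector $v$, let $\Pi\triangleq|v\rangle\langle v|\otimes I$. The Cauchy–Schwarz inequality gives

$$|\langle\varphi|\psi\rangle|\le\|\Pi\varphi\|\,\|\Pi\psi\|+\|(I-\Pi)\varphi\|\,\|(I-\Pi)\psi\|=\sqrt{F\big(\langle v|\tau_\varphi|v\rangle,\langle v|\rho|v\rangle\big)}.$$

Hence (15) holds outside the event above.

It remains to realize the same outcome distribution by measuring only the first factors. By Schur–Weyl duality [18],

$$(\mathbb C^k)^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes S_\lambda.$$

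Here the $V_\lambda$ are inequivalent irreducible representations of the unitary group, and the $S_\lambda$ are inequivalent, self-dual irreducible representations of the symmetric group. The symmetric subspace of $(\mathbb C^k\otimes\mathbb C^k)^{\otimes n}$ is therefore $\bigoplus_\lambda V_\lambda\otimes V_\lambda\otimes\mathbb Cs_\lambda$, where $s_\lambda$ spans the invariant line in $S_\lambda\otimes S_\lambda$.

The operator $\mathsf N(\mathcal S)$ commutes with $(I\otimes U)^{\otimes n}$ for every unitary $U$. By Schur's lemma, it has the form $\bigoplus_\lambda\mathsf M_\lambda(\mathcal S)\otimes I$, where each $\mathsf M_\lambda$ is a POVM on the first copy of $V_\lambda$. Then

$$\mathsf M(\mathcal S)\triangleq\bigoplus_\lambda\mathsf M_\lambda(\mathcal S)\otimes I_{S_\lambda}$$

is a POVM on $(\mathbb C^k)^{\otimes n}$ that does not depend on $\rho$. The operator $\mathsf M(\mathcal S)\otimes I$ agrees with $\mathsf N(\mathcal S)$ on the symmetric subspace, which contains $\psi^{\otimes n}$. Consequently,

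$$\operatorname{Tr}\big[\rho^{\otimes n}\mathsf M(\mathcal S)\big]=\langle\psi^{\otimes n}|\mathsf N(\mathcal S)|\psi^{\otimes n}\rangle.\qquad\blacksquare$$
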